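# Stable three-dimensional skyrmions of arbitrary charge in spin-2 Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cyclic and biaxial nematic phases of a spin-2 Bose–Einstein condensate support stationary three-dimensional skyrmions that are stable for all time. The skyrmions previously found in these phases have mapping degrees 24 and 16 and decay together with their host phase. Those constructed here have degrees $24k$ and $16k$ for any nonzero integer $k$. They are local minimisers of the full five-component Gross–Pitaevskii energy and lie close to the host phase at every point. The only external ingredients are a spin-independent toroidal barrier and a uniform quadratic Zeeman shift. In the nematic case we also assume an interaction, of arbitrarily small strength, that favours the biaxial over the uniaxial state.

## I. Introduction

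Spinor Bose–Einstein condensates (BECs) host many kinds of topological textures [1]. Among them are three-dimensional skyrmions [2], which are classified by the third homotopy group and have been imprinted in a ferromagnetic spin-1 gas [3]. Topology alone does not make them stable. In a homogeneous medium a skyrmion lowers its energy by shrinking [4], and it can unwind once it reaches the healing length.

Remedies have been sought mainly in two-component BECs, where a skyrmion is a vortex ring whose core carries a second, circulating component [5]. Numerical studies found stabilisation by phase separation [6,7], including at higher charge [8], and by synthetic gauge fields [9]. Stationary skyrmions were also obtained by prescribing the density and solving for the trap [10], a strategy that we borrow. For spin 1, the imprinting of arbitrary charges has been proposed [11].

Tiurev *et al.* [12] introduced skyrmions in the cyclic (C) and biaxial nematic (BN) phases of a spin-2 BEC. These have unit charge, corresponding to mapping degrees $Q_{\rm C}=24$ and $Q_{\rm BN}=16$. In the simulations of Ref. [12] they are transient, because the host phase is destroyed. Later work on these phases has addressed vortices, monopoles and interfaces [13]. To our knowledge, no stable three-dimensional skyrmion has been found in either phase.

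In this paper we prove that stable skyrmions of every charge exist in both phases. The quadratic Zeeman shift aligns one symmetry axis of the order parameter with the field, and a toroidal barrier pins a wall across which this axis reverses. Two linked persistent spin currents, one on each side of the wall, supply the charge. The mechanism is related to known constructions of pinned walls [14] and permanent currents [15] in Ginzburg–Landau theory. The additional difficulty here is that energy estimates do not control a three-dimensional degree, so pointwise bounds are needed.

Section II describes the model and its order parameter spaces. Section III defines the trap and an approximate texture. The stability theorem is stated and proved in Sec. IV, and Sec. V discusses its scope.

## II. Magnetic phases in a uniform field

### A. Mean-field energy

We set $\hbar$ and the atomic mass to one and remove the uniform linear Zeeman term by passing to the Larmor frame. The spin-independent potential $U$ is measured from the chemical potential. The energy is

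$$
K[\Psi]=\int\Big\{\tfrac12|\nabla\Psi|^2+U|\Psi|^2+q\,\Psi^\dagger F_z^2\Psi+\tfrac{c_0}{2}|\Psi|^4+\tfrac{c_1}{2}|\mathbf S|^2+\tfrac{c_2}{10}|a_{20}|^2+c_3|a_{30}|^2\Big\}\,d^3r. \tag{1}
$$

Here $\mathbf S=\Psi^\dagger\mathbf F\Psi$, $a_{20}=2\Psi_2\Psi_{-2}-2\Psi_1\Psi_{-1}+\Psi_0^2$, and $a_{30}$ is the singlet-trio amplitude, defined below. We consider two cases:

- **(C)** $c_0,c_1,c_2>0$, $c_2\ne20c_1$ and $c_3=0$. We put $\bar c=c_0$ and $\tau=1$.
- **(BN)** $c_1\ge0$, $c_2<0$, $\bar c=c_0+c_2/5>0$ and $c_3>0$. We put $\tau=2$.

Some term like the last one in Eq. (1) is needed for the BN charge to be topological at all. Without it the nematic ground states at $q=0$ form the space $[\mathrm U(1)\times S^4]/\mathbb Z_2$ [16], whose third homotopy group is trivial.

The condensate fills a ball with a Neumann boundary condition, so the wall does not anchor the texture. Hard walls are treated in Sec. IV E. By a *solution* of the Gross–Pitaevskii equation $i\partial_t\Psi=\delta K/\delta\Psi^\dagger$ we mean a weak solution that is continuous in $L^2$ and along which $K$ never exceeds its initial value. All smooth solutions qualify, and Galerkin approximation provides a global solution for every initial state in the Sobolev space $H^1$.

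### B. Matrix representation and mapping degree

We identify a spinor $v\in\mathbb C^5$ with a symmetric traceless matrix $M=M'+iM''$, on which rotations act by conjugation. Then $|v|^2=\operatorname{tr}M^\dagger M$, $a_{20}=\operatorname{tr}M^2$, $a_{30}=\operatorname{tr}M^3$, and $\mathbf S$ is proportional to the axial vector of $[M',M'']$. For a unit vector $\mathbf n$,

$$
(\mathbf n\cdot\mathbf F)^2M=4M-3(\mathbf n\mathbf n^{\rm T}M+M\mathbf n\mathbf n^{\rm T})+2(\mathbf n^{\rm T}M\mathbf n)\mathbb 1 . \tag{2}
$$

In case (C) the interaction is minimal when $M'$ and $M''$ commute, are orthogonal and have equal norms. In case (BN) it is minimal when $M$ is real up to a phase and $\operatorname{tr}M^3=0$. The normalised minimisers therefore form a single orbit $\mathcal M=\{e^{i\varphi}D(g)\xi\}$, with

$$
\xi^{\rm C}=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})/\sqrt3,\qquad \xi^{\rm BN}=\operatorname{diag}(1,-1,0)/\sqrt2 .
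$$

We regard $g\in\mathrm{SU}(2)$ as a unit quaternion, identify vectors with imaginary quaternions with basis $e_1,e_2,e_3$, and set $D(e^\eta)=e^{-2i\eta\cdot\mathbf F}$.

By Eq. (2), $\langle(\mathbf n\cdot\mathbf F)^2\rangle$ equals $2$ in $\xi^{\rm C}$ and $1+3n_3^2$ in $\xi^{\rm BN}$. Since $\mathbf S=0$, a texture in $\mathcal M$ has

$$
|\nabla v|^2=|\nabla\varphi|^2+\frac8\tau\,\omega\cdot I\omega,\qquad \omega=g^{-1}\nabla g,\qquad I=\operatorname{diag}(1,1,\tau^2). \tag{3}
$$

Spatial indices are summed in all such products.

The group SU(2) covers $\mathcal M/\mathrm U(1)$ 24 times in case (C) and 16 times in case (BN). For our textures, the boundary values of $g$ lie in a thin tube around the circle $\{e^{\alpha e_3}\}$. They can be continued within this tube to a uniform state outside the ball, and so define a charge $k\in\pi_3(\mathrm{SU}(2))=\mathbb Z$. The mapping degree of Ref. [12] is then $Q_{\rm C}=24k$ or $Q_{\rm BN}=16k$. A field that is everywhere close to $\mathcal M$ is assigned the degree of its nearest-point projection.

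## III. Skyrmion ansatz in a trapped condensate

### A. Toroidal barrier

Let $\Omega$ be the unit ball, $\phi$ the azimuthal angle, and $T\subset\Omega$ a round solid torus encircling the $z$ axis. Let $\alpha$ be the axisymmetric multivalued harmonic function on $\Omega\setminus T$ that satisfies Neumann conditions and changes by $2\pi$ around the tube of $T$. It is obtained by adding the solution of a Neumann problem to any smooth angle with this winding.

We can write $\nabla\alpha=\nabla\psi\times\nabla\phi$. The stream function $\psi$ solves an elliptic equation in the meridional plane, vanishes on the axis and on $\partial\Omega$, and is constant on $\partial T$. By the maximum principle and Hopf's lemma, $\nabla\psi\neq0$ on $\partial T$. The nearby level sets of $\psi$ are therefore nested tori.

Let $s$ be a smooth monotone function of $\psi$ that rises from $-2$ outside a shell of these tori to $2$ inside it, with $\nabla s\ne0$ where $|s|<2$. Set $s=2$ in $T$. For small $\delta>0$ define

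$$
\ell=(s^2+\delta^2)^{1/2},\qquad \rho=\ell^{3/2},\qquad \Delta_\rho=\rho^{-1}\nabla\cdot\rho\nabla . \tag{4}
$$

The gradients of $s$, $\alpha$ and $\phi$ are mutually orthogonal, so $\Delta_\rho\alpha=\Delta_\rho\phi=0$.

The physical condensate has radius $1/\varepsilon$. With $\mathbf x=\varepsilon\mathbf r\in\Omega$ and $\kappa>0$, we choose

$$
U=-\bar c\rho+\varepsilon^2\frac{\Delta_{\mathbf x}\sqrt\rho}{2\sqrt\rho}-2\tau q,\qquad
q=\begin{cases}\pm\kappa\varepsilon&\text{(C)},\\-\kappa\varepsilon^2&\text{(BN)}.\end{cases} \tag{5}
$$

This potential is flat except for a smooth repulsive shell around the torus $s=0$. Substituting $\Psi=\sqrt\rho\,v$, as in Ref. [17], and integrating by parts gives $\varepsilon K=\mathcal K+\text{const}$, where

$$
\mathcal K[v]=\int_\Omega\Big\{\tfrac12\rho|\nabla v|^2+\varepsilon^{-2}|G(\mathbf x,v)|^2+\varepsilon^{-2}q\rho\,v^\dagger(F_z^2-2\tau)v\Big\}. \tag{6}
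$$

The vector $G$, whose complex entries count as two real ones, is

$$
\begin{aligned}
G^{\rm C}&=\rho\Big(\sqrt{\tfrac{\bar c}2}(|v|^2-1),\ \sqrt{\tfrac{c_1}2}\,\mathbf S,\ \sqrt{\tfrac{c_2}{10}}\,a_{20}\Big),\\
G^{\rm BN}&=\rho\Big(\sqrt{\tfrac{\bar c}2}(|v|^2-1),\ \sqrt{\tfrac{c_1}2}\,\mathbf S,\ \sqrt{\tfrac{2|c_2|}5}\,M'\wedge M'',\ \sqrt{c_3\rho}\,a_{30}\Big).
\end{aligned}
$$

We used $|v|^4-|a_{20}|^2=4|M'\wedge M''|^2$, with the wedge product taken in $\mathbb R^5$.

The map $G$ vanishes exactly on $\mathcal M$, and there the kernel of its differential $dG$ is the tangent space of $\mathcal M$. In case (C), its six components have gradients along the orthogonal vectors $\xi$, $F_a\xi$, $\bar\xi$ and $i\bar\xi$, where $\bar\xi$ is the conjugate matrix. In particular, $dG$ is onto. In case (BN), the first and third entries impose five independent conditions, and $\operatorname{Re}a_{30}$ imposes a sixth.

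### B. Orientational energy

In case (C) the Zeeman form $v^\dagger(F_z^2-2)v$ vanishes on $\mathcal M$. It can therefore be written as $2b(v)\cdot P(v)$, where $P=G/\rho$ and $b$ is smooth and bounded with bounded derivatives. Near $\mathcal M$ this is Hadamard's lemma. Elsewhere we take $b$ parallel to $P$, and we join the choices with a partition of unity.

Completing the square puts both cases in the form

$$
\mathcal K[v]=\int_\Omega\big\{\tfrac12\rho|\nabla v|^2+V+\varepsilon^{-2}|G_\varepsilon|^2\big\},\qquad G_\varepsilon=G+\varepsilon B. \tag{7}
$$

In case (C), $B=\pm\kappa b$ and $V=-\kappa^2|b|^2$. In case (BN), $B=0$ and $V=\kappa\rho\,v^\dagger(4-F_z^2)v$.

On $\mathcal M$, the orientation enters $V$ only through the field direction in the body frame, $\mathbf n=g^{-1}e_3g$. In case (BN), $V=3\kappa\rho(1-n_3^2)$. In case (C), Eq. (2) gives

$$
[(\mathbf n\cdot\mathbf F)^2-2]\xi=d_0\bar\xi+\mathbf d\cdot\mathbf F\xi,\qquad |d_0|^2=4(1-3J),\qquad |\mathbf d|^2=3J,
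$$

where $\mathbf d$ is real and $J=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2$. To first order in the distance from $\mathcal M$, the Zeeman form is thus $\operatorname{Re}(\bar d_0a_{20})+\mathbf d\cdot\mathbf S$. This fixes $b$ on $\mathcal M$ and yields

$$
V=-\kappa^2\Big(\frac{|\mathbf d|^2}{2c_1}+\frac{5|d_0|^2}{2c_2}\Big)=\text{const}+\frac{3\kappa^2}{2}\Big(\frac{20}{c_2}-\frac1{c_1}\Big)J . \tag{8}
$$

The minima are nondegenerate. They lie on the twofold axes if $c_2<20c_1$ and on the threefold axes if $c_2>20c_1$. Since $I$ is isotropic in this case, we may rotate the reference spinor so that $\pm e_3$ are minima.

Up to a constant, the first two terms of Eq. (7) restricted to $\mathcal M$ therefore equal $\frac12\int\rho|\nabla\varphi|^2+(8/\tau)E[g]$, where

$$
E[g]=\int_\Omega\big\{\tfrac12\rho\,\omega\cdot I\omega+\Lambda\rho^{\tau-1}W(\mathbf n)\big\}. \tag{9}
$$

Here $W$ is a fixed smooth function with nondegenerate minima at $\pm e_3$, and $\Lambda\to\infty$ as $\kappa\to\infty$.

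Under $g\to ge^{\eta}$, the first variation of $\omega$ is $\dot\omega=\nabla\eta+2\omega\times\eta$. The first variation of $E$ is $-\int\rho\,\eta\cdot I\mathcal E(g)$ and the second is $\mathcal Q_g[\eta]$, with

$$
\mathcal E(g)=\rho^{-1}\nabla\cdot(\rho\omega)+2I^{-1}(\omega\times I\omega)-\Lambda\rho^{\tau-2}I^{-1}W', \tag{10}
$$

$$
\mathcal Q_g[\eta]=\int\big\{\rho\,\dot\omega\cdot I\dot\omega+2\rho\,I\omega\cdot(\dot\omega\times\eta)+\Lambda\rho^{\tau-1}W''[\eta]\big\}. \tag{11}
$$

Primes on $W$ denote derivatives with respect to $\eta$.

### C. Approximate texture

Let $\theta(s)$ increase from $0$ at $s=-\infty$ to $\pi/2$ at $s=+\infty$, with $\rho\,d\theta/ds$ constant. Cut it off smoothly in $\frac12\le|s|\le1$, so that $\theta=0$ for $s\le-1$ and $\theta=\pi/2$ for $s\geq1$. Then

$$
\min(\theta,\tfrac\pi2-\theta)+\ell|\nabla\theta|+\ell|\Delta_\rho\theta|\le C(\delta/\ell)^{1/2}. \tag{12}
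$$

Through Sec. IV C, the positive constants $C$ and $c$ are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. Our ansatz is

$$
g_*=\cos\theta\,e^{\alpha e_3}+\sin\theta\,e^{\beta e_3}e_1,\qquad \beta=k\phi . \tag{13}
$$

It is smooth and satisfies the Neumann condition. The pair $(\alpha,\beta)$ maps the surface $s=0$ onto the torus $\theta=\pi/4$ of SU(2) with degree $\pm k$. We fix the sign of $\alpha$ so that the charge is $k$.

Because $\nabla\theta$, $\nabla\alpha$ and $\nabla\beta$ are orthogonal, the gradient part of $\mathcal E(g_*)$ consists of a term proportional to $\Delta_\rho\theta$ and the geodesic accelerations of the three coordinate lines. The $\theta$ lines are geodesics, since $m_1=g_*^{-1}\partial_\theta g_*=e^{(\beta-\alpha)e_3}e_1$ is an eigenvector of $I$ independent of $\theta$. At $\theta=0$ and $\pi/2$, the $\alpha$ and $\beta$ lines are geodesics or points, and $W'=0$. Equation (12) therefore gives

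$$
|\mathcal E(g_*)|\le C\delta^{1/2}\ell^{-2}. \tag{14}
$$

## IV. Results

**Theorem.** *Assume (C) or (BN) and fix $k_{\max}\ge1$. In Eq. (5), take $\kappa$ sufficiently large, then $\delta$ sufficiently small, and then $\varepsilon$ sufficiently small. For each integer $k$ with $1\le|k|\le k_{\max}$, the energy (1) has a nonempty $H^1$-compact set $\mathcal S_k$ of local minimisers with the following properties.*

1. *Every $\Psi\in\mathcal S_k$ is a smooth stationary state. At every point, $\Psi/\sqrt\rho$ is within $O(\varepsilon^{1/2})$ of $\mathcal M$. Its mapping degree is $24k$ in case (C) and $16k$ in case (BN).*
2. *Given any $H^1$ neighbourhood of $\mathcal S_k$, every solution that starts sufficiently close to $\mathcal S_k$ in $H^1$ stays in that neighbourhood for all time.*
3. *Such sets still exist after any smooth static Hermitian matrix potential of norm at most $\varepsilon^4$ is added to the Hamiltonian.*

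The perturbations in (2) and (3) may involve all five components and need have no symmetry. We first correct $g_*$ to a stable critical point of $E$, and then pass to the full energy. Standard elliptic estimates and maximum principles are used as in Ref. [18].

### A. Positivity of the second variation

Define

$$
\|\eta\|_H^2=\int\rho\big(|\nabla\eta|^2+\ell^{-2}|\eta|^2\big).
$$

Since $(s\ell^{-1/2})'\ge\frac12\ell^{-1/2}$, integration by parts gives the Hardy inequality $\int\ell^{-1/2}u^2ds\le16\int\ell^{3/2}u'^2ds$ for compactly supported $u$. Applying it with a cutoff along the gradient lines of $s$, we obtain

$$
\|\eta\|_H^2\le C\int\rho|\nabla\eta|^2+C\int_{|s|\ge1/2}|\eta|^2 . \tag{15}
$$

Fix nonnegative bump functions $\zeta_\pm$ supported in $\{\pm s>1\}$. Let $H_0$ be the space of $\eta\in H^1$ with $\int\rho\zeta_\pm\eta_3=0$.

**Lemma 1.** *If $\Lambda$ is large and then $\delta$ is small, $\mathcal Q_{g_*}[\eta]\ge c\|\eta\|_H^2$ on $H_0$.*

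*Proof.* Choose cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $\ell<\delta^{1/3}$, $\chi_2$ is supported in $\ell>\delta^{2/3}$, and $|\nabla\chi_j|\le C/(\ell|\ln\delta|)$. Then

$$
\mathcal Q[\eta]=\mathcal Q[\chi_1\eta]+\mathcal Q[\chi_2\eta]+o(1)\|\eta\|_H^2,
$$

so it suffices to treat the two supports separately.

Suppose first that $\eta$ is supported in $\ell<\delta^{1/3}$. Let $u_1,u_2,u_3$ be its components in the frame $(m_1,e_3\times m_1,e_3)$, which has bounded derivatives. We insert $\omega=m_1\nabla\theta+O(1)$ into Eq. (11) and integrate the term $-2\rho\nabla\theta\cdot\nabla(u_2u_3)$ by parts. This gives

$$
\mathcal Q[\eta]=\int\rho\big\{|\nabla u_1|^2+|\nabla u_2|^2-4|\nabla\theta|^2u_2^2+\tau^2|\nabla u_3+2u_2\nabla\theta|^2\big\}+o(1)\|\eta\|_H^2,
$$

because the omitted terms are bounded by $C\int\rho(|\eta||\nabla\eta|+\ell^{-3/2}|\eta|^2)$.

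Derivatives tangent to the level sets of $s$ enter positively. Along each gradient line, the volume factor and $|\nabla s|$ are constant up to a factor $1+o(1)$, and $\rho\,d\theta/ds$ is constant. The remaining terms on that line are thus proportional to

$$
\int_0^{\pi/2}\big\{u_1'^2+(u_2'^2-4u_2^2)+\tau^2(u_3'+2u_2)^2\big\}\,d\theta,
$$

with $u=0$ at both ends. By Wirtinger's inequality this form is nonnegative. It vanishes only if $u_1=0$, $u_2\propto\sin2\theta$ and $u_3'=-2u_2$, and the boundary conditions on $u_3$ then force $u=0$. Being a compact perturbation of a coercive form, it is at least $c\int|u'|^2d\theta$. Equation (15) completes this case.

Suppose next that $\eta\in H_0$ is supported in $\ell>\delta^{2/3}$. By Eq. (12), replacing $\theta$ by $0$ for $s<0$ and by $\pi/2$ for $s>0$ changes $\mathcal Q$ by $o(1)\|\eta\|_H^2$. Then $\omega$ equals $e_3\nabla\alpha$ or $-e_3\nabla\beta$. With $\eta_\perp=(\eta_1,\eta_2)$, the integrand of Eq. (11) is at least

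$$
\rho\big\{\tfrac12|\nabla\eta|^2+(c\Lambda-C)|\eta_\perp|^2\big\},
$$

where $c$ and $C$ are independent of $\Lambda$. Take $\Lambda$ so large that $c\Lambda-C\ge1$ for all $|k|\le k_{\max}$. The two constraints and Poincaré's inequality control $\eta_3$ on the connected regions $\pm s\ge\frac12$, and Eq. (15) again applies. ∎

### B. Pointwise control

Let $L\eta$ be the linearisation of $\mathcal E(g_*e^\eta)$ at $\eta=0$, and set

$$
\|\eta\|_X=\sup\big(|\eta|+\ell|\nabla\eta|\big),\qquad \|f\|_Y=\sup\ell^{15/8}|f| .
$$

**Lemma 2.** *For every bounded $f$ there are unique $\eta\in H_0$ and $\lambda_\pm\in\mathbb R$ solving the Neumann problem $L\eta=f+\sum_\pm\lambda_\pm\zeta_\pm e_3$. Moreover, $\|\eta\|_X\le C\|f\|_Y$.*

*Proof.* After integration by parts, the bilinear form $-\int\rho\,\tilde\eta\cdot IL\eta$ is bounded in the $H$ norm and equals $\mathcal Q_{g_*}$ on the diagonal. Also,

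$$
\int\rho\ell^2|f|^2\le\|f\|_Y^2\int\ell^{-1/4}\le C\|f\|_Y^2 .
$$

Lemma 1 and the Lax–Milgram theorem give a unique solution with $\|\eta\|_H\le C\|f\|_Y$. Testing with $\zeta_\pm e_3$ gives the same bound for $|\lambda_\pm|$.

The first- and zeroth-order coefficients of $L$ are $O(\ell^{-1})$ and $O(\ell^{-2})$. Elliptic estimates on balls of radius $c\ell$ therefore give, for any fixed $s_0>0$,

$$
\|\eta\|_X\le C\big(\sup|\eta|+\|f\|_Y\big),\qquad \sup_{|s|\ge s_0}|\eta|\le C(s_0)\|f\|_Y . \tag{16}
$$

It remains to bound $\eta$ in the layer $|s|\le s_0$, where $s_0$ is small and $\delta\le s_0$. Constants written without an argument are independent of $s_0$. In the frame used above, the linearisation of Eq. (10) reads

$$
\begin{aligned}
\Delta_\rho u_1&=h_1,\\
\Delta_\rho u_2-2\tau^2\nabla\theta\cdot\nabla u_3-4(\tau^2-1)|\nabla\theta|^2u_2&=h_2,\\
\Delta_\rho u_3+2\nabla\theta\cdot\nabla u_2&=h_3,
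\end{aligned} \tag{17}
$$

where $|h|\le|f|+C(|\nabla\eta|+\ell^{-3/2}|\eta|)$. Within the layer, therefore,

$$
\|h\|_Y\le\|f\|_Y+Cs_0^{3/8}\|\eta\|_X . \tag{18}
$$

We reduce this system to a scalar inequality. Put $y=(u_1,u_2,\sqrt\tau u_3)$, $R=|y|$ and $p=(0,-2\tau^{1/2}y_3,2\tau^{3/2}y_2)$. Equation (17) gives

$$
\tfrac12\Delta_\rho R^2\ge\sum_i\big(|\partial_iy|^2+\partial_i\theta\;p\cdot\partial_iy\big)+4(\tau^2-1)|\nabla\theta|^2y_2^2-CR|h| .
$$

Where $R>0$, we split $\partial_iy$ into parts parallel and perpendicular to $y$ and complete the squares. The sum is then at least

$$
\tfrac23|\nabla R|^2-|\nabla\theta|^2\Big[\frac{|p|^2}4+\frac{(p\cdot y)^2}{2R^2}\Big].
$$

For $\tau=1$ the bracket is at most $R^2$. For $\tau=2$ it equals $2y_3^2+8y_2^2+4y_2^2y_3^2/R^2$, which is at most $2R^2+12y_2^2$. In both cases,

$$
\tfrac12\Delta_\rho R^2\ge\tfrac23|\nabla R|^2-2|\nabla\theta|^2R^2-CR|h|,
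$$

or equivalently

$$
\mathcal PR^{4/3}\ge-CR^{1/3}|h|,\qquad \mathcal P=\Delta_\rho+\tfrac83|\nabla\theta|^2 . \tag{19}
$$

A positive supersolution of $\mathcal P$ is

$$
\Phi=\cos\big[\sqrt3(\theta-\pi/4)\big]-\ell^{1/8}.
$$

Indeed, $\cos(\sqrt3\pi/4)>0.2$, so $0.1\le\Phi\le1$ for small $s_0$. Since $3>8/3$, applying $\mathcal P$ to the cosine gives at most $C|\Delta_\rho\theta|\le C/\ell$. Furthermore,

$$
\rho^{-1}\partial_s\big(\rho\,\partial_s\ell^{1/8}\big)=\tfrac18\ell^{-15/8}\big(1-\tfrac38s^2/\ell^2\big).
$$

Hence $\mathcal P\Phi\le-c\ell^{-15/8}$ for small $s_0$.

Let $R_1$ be the maximum of $R$ in the layer and $R_0\le R_1$ its maximum on $|s|=s_0$. Because $\mathcal P$ has a positive supersolution, it obeys the comparison principle, and Eq. (19) gives

$$
R^{4/3}\le C\big(R_0^{4/3}+R_1^{1/3}\|h\|_Y\big)\Phi .
$$

Points with $R=0$ cause no difficulty, since the inequality already holds there. It follows that $R_1\le C(R_0+\|h\|_Y)$. With Eqs. (16) and (18),

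$$
\|\eta\|_X\le C(s_0)\|f\|_Y+Cs_0^{3/8}\|\eta\|_X .
$$

For $s_0$ small the last term is absorbed on the left. ∎

### C. An exact stable texture

The functional $E$ is invariant under spin rotations and spatial rotations about the $z$ axis. Their generators at $g$ are $Z_1=g^{-1}e_3g$ and $Z_2=g^{-1}\partial_\phi g$.

**Lemma 3.** *For $\Lambda$ large and then $\delta$ small, $E$ has a smooth critical point $g=g_*e^\eta$ with $\|\eta\|_X\le C\delta^{3/8}$. It has charge $k$, and $\mathcal Q_g\ge0$ with kernel spanned by $Z_1$ and $Z_2$.*

*Proof.* For $g=g_*e^\eta$ we have $\omega=e^{-\eta}\omega_*e^\eta+A(\eta)\nabla\eta$, where $A$ is a smooth matrix with $A(0)=\mathbb 1$. Write

$$
A(\eta)^{-1}\mathcal E(g_*e^\eta)=\mathcal E(g_*)+L\eta+N(\eta).
$$

The remainder $N$ contains no second derivatives, and its linear part is proportional to $\mathcal E(g_*)$. The quantities $|\omega_*|^2$, $\rho^{-1}\nabla\cdot(\rho\omega_*)$ and $\rho^{-1}$ are all $O(\ell^{-2})$. For small $\eta$ and $\tilde\eta$, therefore,

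$$
\|N(\eta)-N(\tilde\eta)\|_Y\le C\delta^{-1/8}\big(\delta^{1/2}+\|\eta\|_X+\|\tilde\eta\|_X\big)\|\eta-\tilde\eta\|_X .
$$

By Eq. (14), $\|\mathcal E(g_*)\|_Y\le C\delta^{3/8}$. Lemma 2 with $f=-\mathcal E(g_*)-N(\eta)$ thus defines a contraction on a ball of radius $C\delta^{3/8}$, with Lipschitz constant $O(\delta^{1/4})$. Its fixed point satisfies

$$
\mathcal E(g)=A(\eta)\sum_\pm\lambda_\pm\zeta_\pm e_3 .
$$

The two symmetries imply $\int\rho\,Z_j\cdot I\mathcal E(g)=0$. Up to $o(1)$, the pair $(Z_1,Z_2)$ equals $(e_3,0)$ on the support of $\zeta_-$ and $(-e_3,-ke_3)$ on the support of $\zeta_+$. Since $k\ne0$, the resulting $2\times2$ system is nonsingular, and $\lambda_\pm=0$. Hence $g$ is a critical point. It is smooth by elliptic regularity, and it has charge $k$ because it is uniformly close to $g_*$.

Finally, $|\omega-\omega_*|\le C\delta^{3/8}/\ell$, so Lemma 1 also holds for $\mathcal Q_g$. The fields $Z_j$ lie in its kernel by symmetry, and the same $2\times2$ computation shows that they span a complement of $H_0$. ∎

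### D. Proof of the theorem

We now fix $\kappa$ and $\delta$. Constants may depend on them but not on $\varepsilon$. Let $v_0=D(g)\xi$, and let $\mathcal O$ be its compact orbit under global phase shifts and the two rotations. All three are symmetries of $\mathcal K$.

*Releasing the constraint.* We use an augmented Lagrangian [19]. By Lemma 3, the field $-\nabla\cdot(\rho\nabla v_0)+\partial_vV$ is normal to $\mathcal M$. It therefore equals $-2\,dG^{\rm T}\lambda$ for some smooth $\lambda(\mathbf x)$, with $dG$ evaluated at $v_0$. Define

$$
\mathcal L_\varepsilon[v]=\int\big\{\tfrac12\rho|\nabla v|^2+V+2\lambda\cdot G_\varepsilon\big\},
$$

so that

$$
\mathcal K=\mathcal L_\varepsilon+\varepsilon^{-2}\|G_\varepsilon-\varepsilon^2\lambda\|_2^2-\varepsilon^2\|\lambda\|_2^2 . \tag{20}
$$

The field $v_0$ is an unconstrained critical point of $\mathcal L_0$. On fields tangent to $\mathcal M$, the Hessian $\mathcal L_0''$ at $v_0$ equals $\int\rho|\nabla\varphi|^2+(8/\tau)\mathcal Q_g[\eta]$. By Lemma 3 this is nonnegative and vanishes only on the tangent space $T\mathcal O$.

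It follows that, for all $w$ orthogonal to $T\mathcal O$ in $L^2$,

$$
\mathcal L_0''[w]+C\|dG\,w\|_2^2\ge c\|w\|_{H^1}^2 . \tag{21}
$$

Otherwise there would be such fields $w_j$ with $\|w_j\|_{H^1}=1$ and $\mathcal L_0''[w_j]+j\|dG\,w_j\|_2^2\le1/j$. A weak limit $w$ would be tangent to $\mathcal M$, orthogonal to $T\mathcal O$, and satisfy $\mathcal L_0''[w]\le0$, so $w=0$. Then $w_j\to0$ in $L^2$ along a subsequence, and $\mathcal L_0''[w_j]\ge\min\rho-o(1)$, a contradiction.

*The energy well.* Let $v'$ be the normal field solving $dG\,v'=-B(v_0)$. It exists in case (C) because $dG$ is onto, and it vanishes in case (BN). The field $v_1=v_0+\varepsilon v'$ satisfies $G_\varepsilon(v_1)=O(\varepsilon^2)$, so $\mathcal K[v_1]=\mathcal L_\varepsilon[v_1]+O(\varepsilon^2)$.

Let $\mathcal N$ be the set of $v\in H^1$ whose $L^2$ distance from $\mathcal O$ is at most $r_0$. Given $v\in\mathcal N$, apply a symmetry so that its nearest point in $\mathcal O$ is $v_0$. Then $w=v-v_1$ is orthogonal to $T\mathcal O$. The third derivatives of $V$ and $G_\varepsilon$ are bounded, and Taylor's theorem gives

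$$
\mathcal L_\varepsilon[v]-\mathcal L_\varepsilon[v_1]\ge\tfrac12\mathcal L_0''[w]-C\big(\varepsilon\|w\|_{H^1}+\varepsilon\|w\|_2^2+\|w\|_3^3\big).
$$

We also have the pointwise bound

$$
|dG\,w|\le|G_\varepsilon(v)|+C\big(\varepsilon^2+\varepsilon|w|+|w|^{3/2}\big),
$$

which follows from Taylor's theorem for $|w|\le1$ and is trivial for $|w|\ge1$. Sobolev's inequality gives

$$
\|w\|_3^3\le C\|w\|_2\|w\|_{H^1}^2\le C(r_0+\varepsilon)\|w\|_{H^1}^2 .
$$

We insert these bounds and Eq. (21) into Eq. (20), and fix $r_0$ small independently of $\varepsilon$. For small $\varepsilon$ the result is

$$
\mathcal K[v]-\mathcal K[v_1]\ge c\|v-v_0\|_{H^1}^2+\tfrac14\varepsilon^{-2}\|G_\varepsilon(v)\|_2^2-C\varepsilon^2 . \tag{22}
$$

Minimising sequences in $\mathcal N$ are thus bounded in $H^1$. The set $\mathcal N$ is weakly closed, and the gradient and potential parts of $\mathcal K$ are each weakly lower semicontinuous. Every minimising sequence therefore has a subsequence converging weakly to a minimiser. Its gradient energy must converge too, so the convergence is strong in $H^1$.

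Let $\mathcal S_k$ be the resulting compact set of minimisers, identified with the corresponding fields $\Psi$. By Eq. (22), each of them satisfies, up to a symmetry,

$$
\|v-v_0\|_{H^1}\le C\varepsilon,\qquad \|G_\varepsilon(v)\|_2\le C\varepsilon^2 . \tag{23}
$$

They lie in the interior of $\mathcal N$ and are therefore unconstrained local minimisers.

*The mapping degree.* Each minimiser solves the Neumann problem

$$
\nabla\cdot(\rho\nabla v)=\partial_vV+2\varepsilon^{-2}(\partial_vG_\varepsilon)^{\rm T}G_\varepsilon .
$$

The right-hand side grows at most as $|v|^5$. In three dimensions, $H^1$ solutions of such equations are bounded by the Brezis–Kato argument [20], and hence smooth.

Put $a=\|v-v_0\|_\infty$. By Eq. (23), the right-hand side has $L^2$ norm at most $C(1+a^2)$. The $H^2$ estimate and Agmon's inequality then give

$$
a^2\le C\|v-v_0\|_{H^1}\|v-v_0\|_{H^2}\le C\varepsilon(1+a^2).
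$$

Thus $a\le C\varepsilon^{1/2}$ for small $\varepsilon$. The projection of $v$ onto $\mathcal M$ is defined everywhere and has the charge of $v_0$. This proves (1).

*Stability.* We follow the argument of Cazenave and Lions [21]. By Eq. (22), $\mathcal K$ exceeds its minimum over $\mathcal N$ by at least $cr_0^2/2$ at $L^2$ distance $r_0$ from $\mathcal O$. A solution starting close enough to $\mathcal S_k$ has less excess energy than this. Being continuous in $L^2$, it never leaves $\mathcal N$.

If (2) failed, there would be solutions with initial states tending to $\mathcal S_k$ whose values at some later times stay outside a fixed neighbourhood of $\mathcal S_k$. These values would form a minimising sequence in $\mathcal N$, contradicting the compactness just shown. This proves (2).

The extra potential in (3) changes $\mathcal K$ by $O(\varepsilon^2)$ on $\mathcal N$ and adds a bounded linear term to the stationary equation. Equation (22) and its consequences are unchanged. ∎

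### E. Hard walls and the role of the field

The Neumann condition can be replaced by $\Psi=0$ at the wall if $U$ is modified in a thin boundary layer. Keep $\varepsilon$ fixed. Let $\chi_j$ be smooth and radial, with $0<\chi_j\le1$ in $\Omega$ and $\chi_j=1$ farther than $1/j$ from the wall. Let it be harmonic next to the wall and vanish on it. Replacing $\rho$ by $\rho\chi_j^2$ in Eq. (5) gives a bounded potential, and Eq. (6) becomes a functional $\mathcal K_j$. We minimise it subject to $\chi_jv\in\mathcal N$.

For $v\in\mathcal S_k$ we have $\mathcal K_j[v]\to\mathcal K[v]$. Conversely, bounded energy bounds $\chi_jv_j$ in $L^4$ and $\chi_j\nabla v_j$ in $L^2$. Along a subsequence, $\chi_jv_j$ then converges in $L^2$ to some $v\in\mathcal N$ with $\mathcal K[v]\le\liminf\mathcal K_j[v_j]$.

The minimisers of $\mathcal K_j$ therefore approach $\mathcal S_k$ and are interior for large $j$. Convergence of the energies makes the convergence strong in $H^1_{\rm loc}$, and interior elliptic estimates make it locally uniform. Statements (1) and (2) follow as before, with (1) holding on a slightly smaller ball that encloses the barrier.

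The Zeeman shift, by contrast, cannot be dropped from the cyclic model (9). For $\tau=1$ and $\Lambda=0$, project the four coordinate vectors of $\mathbb R^4$ onto the tangent spaces of $\mathrm{SU}(2)=S^3$. At any critical point, the second variations along these four fields sum to $-\int\rho|\nabla g|^2$. This is Leung's averaging argument [22], and it shows that no density profile alone stabilises a nonuniform texture in that model.

## V. Conclusions

We have proved that the cyclic and biaxial nematic phases support stable stationary skyrmions with mapping degrees $24k$ and $16k$ for every $k\neq0$. Their lifetime is unlimited within Gross–Pitaevskii theory. A single trap accommodates all charges up to any prescribed bound, and the applied magnetic field is uniform.

The result is an existence theorem for a sufficiently large condensate and a sufficiently deep barrier. We have not estimated these thresholds, included atom loss, or given a preparation protocol. The purely two-body nematic model, used for $^{87}$Rb in Ref. [12], is not covered unless the term $c_3>0$ is added. Equations (5) and (13) give an explicit trap and initial state from which the experimentally accessible range could be explored numerically.
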